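\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\A}{\mathbb A}
\newcommand{\Y}{\mathbb Y}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Pp}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\title{Berk--Nash Rationalizability with Small Samples\\ and without Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Esponda and Pouzo (2025) show that the limit set of misspecified Bayesian learning is self-justified when samples grow faster than $\log t$, and they prove a converse under identification. We extend the limit theorem to samples of size $c\log t$, for every $c>0$, and prove converses without identification. Small samples give the players a shared relative-entropy budget $1/c$ with which their data can depart from the truth. The limit set must be self-justified within this budget and must contain a profile justified by typical data. In almost every finite game, these two conditions are also sufficient. For analytic models with nonconstant fit, every set that is self-justified within the budget is a limit set after at most one profile is added, so rationalizability describes the possible limit points exactly. Examples show that the logarithmic threshold is sharp, that the added profile can be needed, and that the unrestricted converse is false.
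\end{abstract}

\section{Introduction}

When agents learn with misspecified models, behavior need not converge, and the object to be predicted is the set of limit points of play. \citet[henceforth EP]{EP25} propose a solution concept for this object. They call a set of action profiles \emph{self-justified} if each of its elements is optimal under beliefs that best fit some data generated within the set. The union of these sets is the Berk--Nash rationalizable set. Their main result (Theorem 2) is that the limit set is almost surely self-justified when Bayesian players learn from selected samples that grow faster than $\log t$. Their Theorem 4 is a partial converse. If every distribution of play has a unique best-fitting model, then each self-justified set is the limit set of some learning process with probability arbitrarily close to one.

Two questions remain. The first is what happens with smaller samples. The second is whether the prediction is tight without identification, which is a demanding condition. With finitely many models, it forces the best-fitting model to be independent of behavior. It also fails for a monopolist who estimates a linear demand curve from sales at one price.

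We first extend the limit theorem to samples of size at least $(\log t)/h$, where $h\ge0$ and $h=0$ stands for EP's condition. When $h>0$, some atypical samples recur forever. We show that the recurring samples have relative entropy at most $h$, and that this budget is shared among the players. The limit set is self-justified by such samples, and on a set of dates of density one, play is justified by typical samples (Theorem~\ref{thm:limit}). For $h>0$ we need a tail condition and continuity of the joint distribution of consequences. Both hold in finite games and in Gaussian regression models with independent shocks.

We then prove converses for every $h$. In almost every finite game, and for all priors, the two necessary conditions characterize the possible limit sets (Theorem~\ref{thm:finite}). On general compact spaces, we replace identification by analyticity and nonconstancy of the fit, which allow several best-fitting models or a continuum of them. Every self-justified set is then a limit set, for suitable priors, after at most one profile is added. In particular, the entire rationalizable set is a limit set (Theorem~\ref{thm:analytic} and Corollary~\ref{cor}).

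One would like the converse to hold for every self-justified set in every game. We show that it does not, even at $h=0$. In one analytic example, no learning process converges with positive probability to a certain strict Berk--Nash equilibrium. In a nongeneric finite example, a rationalizable action is never played infinitely often. A third example computes the rationalizable set in closed form and shows that EP's growth condition cannot be weakened to any finite multiple of $\log t$.

The difficulty in the converses is that an action may be optimal only after a rare event, while the data that produce this event must come from the same rarely played action. Players must also commit to using an observation before they see it. Our construction assigns different subsamples of one small pool of data to exponentially many future dates. Subsamples that turn out to be useless are diluted with later data, and the successful dates generate the next pool.

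Our analysis builds on EP, from whom we take the environment and the passage from limiting beliefs to self-justification. The statistical arguments extend \citet{Berk}, \citet{EP16}, and \citet{EPY}. Sustaining a target path by vanishing optimization errors is an idea of \citet{FK}. That windows of length $c\log t$ exhibit large deviations of rate $1/c$ is the law of \citet{ER}, and the use of rapidly decaying prior masses to make a posterior misbehave goes back to \citet{Freedman}. \citet{FLS21} show that, under full-history learning, fluctuations among best-fitting models rule out some Berk--Nash equilibria as limits. Our example in Section~\ref{sec:polya} shows that an obstruction of this kind survives adaptive sample selection and approximate optimization. Section~\ref{sec:related} discusses other related work and what is left open.

\section{Solution Concept}

\subsection{Primitives}

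The set of players $I$ is finite. Player $i$ has actions $\A^i$, consequences $\Y^i$, and payoff $\pi^i(a^i,y^i)$. Write $\A=\prod_i\A^i$ and $\Y=\prod_i\Y^i$. Consequences are drawn from a measurable kernel $Q(\cdot\mid a)\in\Delta\Y$ with marginals $Q^i$. Player $i$'s model is a family of kernels $Q^i_\theta$, $\theta\in\Theta^i$. We maintain EP's regularity conditions.

\begin{assumption}\label{as:1}
The sets $\A^i$ and $\Theta^i$ are nonempty compact Euclidean sets, and $\Y^i$ is a Borel Euclidean set. The kernels $Q^i$ and $Q^i_\theta$ have densities $q^i$ and $q^i_\theta$ with respect to a measure $\nu^i$. There are measurable functions $G^i,\bar q^i,\bar\pi^i\geq0$ on $\Y^i$ with $\int(1+\bar\pi^i)e^{G^i}\bar q^i\,d\nu^i<\infty$ such that, outside a $\nu^i$-null set of consequences, $q^i$, $q^i_\theta$, and $\pi^i$ are continuous in $(\theta,a)$ and
\[
e^{-G^i}q^i_\theta\le q^i\le e^{G^i}q^i_\theta,\qquad q^i\le\bar q^i,\qquad|\pi^i|\le\bar\pi^i .
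\]
\end{assumption}

Throughout, $h\in[0,\infty)$ is a fixed \emph{budget}. The next assumption is imposed only when $h>0$.

\begin{assumption}\label{as:2}
The map $a\mapsto Q(\cdot\mid a)$ is weakly continuous, and $\int e^{\kappa(G^i)^2}\bar q^i\,d\nu^i<\infty$ for some $\kappa>0$ and every $i$.
\end{assumption}

Let $\ell^i(\theta,a,y^i)=\log\bigl(q^i(y^i\mid a)/q^i_\theta(y^i\mid a)\bigr)$, with $\ell^i=0$ where $q^i=0$ and on the exceptional null set. Then $|\ell^i|\le G^i$, and $\ell^i$ is continuous in $\theta$. Given a belief $\mu\in\Delta\Theta^i$ and a forecast $\beta\in\Delta\A^{-i}$, an action is \emph{$\varepsilon$-optimal} if its subjective expected payoff is within $\varepsilon$ of the maximum. Let $F^i(\mu,\beta)$ be the set of optimal actions. By dominated convergence, the payoff loss is continuous in $(a^i,\mu,\beta)$, and hence uniformly continuous.

\subsection{Evidence and Best-Fitting Models}

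An \emph{item} is a triple $(J,a,y)$ in $\mathbb D=\mathcal J\times\A\times\Y$, where $\mathcal J$ is the family of nonempty subsets of $I$. The label $J$ records which players use the observation. For a finite measure $\rho$ on $\mathbb D$, let $m^i(\rho)=\rho\{i\in J\}$. Let $\rho^i$ be the distribution of $(a,y^i)$ conditional on $i\in J$, and let $\sigma^i(\rho)$ be its marginal on $\A$. We call $\rho$ \emph{evidence} if $m^i(\rho)\ge1$ for every $i$, and we say that it comes \emph{from $S$} if $a\in S$ holds $\rho$-almost everywhere.

Let $\rho^\circ$ have the same $(J,a)$-marginal as $\rho$, with $y$ drawn from $Q(\cdot\mid a)$. The \emph{cost} of $\rho$ is the relative entropy
\[
\C(\rho)=\int\log\frac{d\rho}{d\rho^\circ}\,d\rho ,
\]
which is infinite unless $\rho\ll\rho^\circ$. For $f:\mathbb D\to\R$, put $\Lambda_f(J,a)=\log\int e^{f(J,a,y)}Q(dy\mid a)$. If $\Lambda_f$ is bounded and $f$ is integrable or bounded below, Jensen's inequality gives
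\begin{equation}\label{eq:gibbs}
\int(f-\Lambda_f)\,d\rho\le\C(\rho).
\end{equation}
If $\rho$ is evidence with $\C(\rho)\le h$, then $G^i\in L^2(\rho^i)$. For $h>0$ this follows from \eqref{eq:gibbs} and Assumption~\ref{as:2}, and for $h=0$ it follows from $\rho=\rho^\circ$. We can therefore define the continuous function and the set
\[
K^i(\theta,\rho)=\int\ell^i(\theta,a,y^i)\,d\rho^i,\qquad
\Theta^{m,i}(\rho)=\arg\min_{\theta\in\Theta^i}K^i(\theta,\rho).
\]
When $\rho^i=\sigma\otimes Q^i$, we also write $\Theta^{m,i}(\sigma)$. This is the usual set of Kullback--Leibler minimizers.

\subsection{Self-Justification and Rationalizability}

For compact $S\subseteq\A$, let $\Gamma_h(S)$ be the set of profiles $a$ for which there are evidence $\rho$ from $S$, with $\C(\rho)\le h$, and beliefs $\mu^i\in\Delta\Theta^{m,i}(\rho)$ such that
\[
a^i\in F^i\bigl(\mu^i,\sigma^i(\rho)^{-i}\bigr)\quad\text{for every }i.
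\]
Zero cost means that $\rho=\rho^\circ$, and singleton labels generate arbitrary player-specific distributions $\sigma^i\in\Delta S$. Hence $\Gamma_0$ is EP's operator $\Gamma$.

\begin{definition}
A nonempty compact set $S$ is \emph{$h$-self-justified} if $S\subseteq\Gamma_h(S)$. The \emph{$h$-rationalizable set} $\B_h$ is the union of all such sets.
\end{definition}

\begin{proposition}[Characterization]\label{prop}
The set $\B_h$ is nonempty and compact. It is the largest compact fixed point of $\Gamma_h$, and it equals $\bigcap_k\Gamma_h^k(\A)$.
\end{proposition}
\begin{proof}
See the Appendix.
\end{proof}

\section{Learning Foundations}

\subsection{The learning environment}

At date $t$, the profile $a_t$ is chosen. It is then decided, for every player $i$ and every later date $s$, whether observation $t$ will belong to the sample $H^i_s$. Both choices may be randomized and may depend on the entire history. Only afterwards is $y_t$ drawn from $Q(\cdot\mid a_t)$. Player $i$'s belief $\mu^i_t$ is obtained from a full-support prior by applying Bayes' rule to the observations in $H^i_t$.

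Each player also holds a forecast of her opponents' play. Forecasts are \emph{consistent} if, almost surely, whenever the empirical distribution of profiles in $H^i_t$ converges along a subsequence, player $i$'s forecast converges along it to the marginal of the limit on $\A^{-i}$. Play is \emph{asymptotically myopic} if there is a deterministic sequence $\varepsilon_t\downarrow0$ such that, almost surely, every $a^i_t$ is $\varepsilon_t$-optimal given the current belief and forecast.

\begin{definition}
A process as above is \emph{$h$-admissible} if forecasts are consistent, play is asymptotically myopic, and
\[
\limsup_{t\to\infty}\frac{\log t}{|H^i_t|}\le h\quad\text{almost surely, for every }i.
\]
\end{definition}

The $0$-admissible processes are exactly those in EP's Theorem 2. Let $L$ be the set of limit points of $(a_t)$, which is nonempty and compact.

\subsection{Limit behavior and self-justification}

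The following lemma turns a countable family of inequalities into evidence of bounded cost. We use the convention $1/0=\infty$.

\begin{lemma}[Limiting evidence]\label{lem:compact}
There is a countable family $\mathcal F_h$ of measurable functions $f$ on $\mathbb D$, each bounded below and with $\Lambda_f$ bounded, that has the following property. Let $X_k$ be finite measures on $\mathbb D$ with $G^i\in L^1(X_k^i)$,
\[
\liminf_k m^i(X_k)\ge1/h\ \ \text{for all }i,\qquad
\limsup_k\int(f-\Lambda_f)\,dX_k\le1\ \ \text{for all }f\in\mathcal F_h.
\]
Then there are evidence $\rho$ with $\C(\rho)\le h$ and a subsequence along which, for every $i$, $\sigma^i(X_k)\Rightarrow\sigma^i(\rho)$ and $K^i(\cdot,X_k)\to K^i(\cdot,\rho)$ uniformly.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\begin{theorem}[Limit behavior]\label{thm:limit}
For every $h$-admissible process, the following hold almost surely.
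\begin{enumerate}
\item[(i)] $L\subseteq\Gamma_h(L)$, and hence $L\subseteq\B_h$.
\item[(ii)] There is a set of dates of density one along which all limit points of play belong to $\Gamma_0(L)$. In particular, $L\cap\Gamma_0(L)\ne\varnothing$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J_{\tau,t}=\{i:\tau\in H^i_t\}$, and let $\mathcal D_t$ be the sum of the point masses at $(J_{\tau,t},a_\tau,y_\tau)$ over those $\tau<t$ with $J_{\tau,t}\neq\varnothing$. Since $J_{\tau,t}$ and $a_\tau$ are fixed before $y_\tau$ is drawn, successive conditioning gives $\E\exp\int(f-\Lambda_f)\,d\mathcal D_t=1$. Therefore
\begin{equation}\label{eq:tail}
\Pp\Bigl(\int(f-\Lambda_f)\,d\mathcal D_t>x\Bigr)\le e^{-x}.
\end{equation}

(i) Take $x=(1+\delta)\log t$ with $\delta>0$ rational. By the Borel--Cantelli lemma, $X_t=\mathcal D_t/\log t$ almost surely satisfies the hypotheses of Lemma~\ref{lem:compact}. Fix such a path, and let $a_t\to a$ along a subsequence. Pass to a further subsequence along which the conclusion of the lemma holds and $\mu^i_t\Rightarrow\mu^i$ for every $i$. Each neighborhood of $L$ contains all but finitely many $a_\tau$, and $|H^i_t|\to\infty$. Hence every $\sigma^i(\rho)$ is carried by $L$, so $\rho$ comes from $L$. The density of $\mu^i_t$ with respect to the prior is proportional to $\exp\{-|H^i_t|K^i(\theta,X_t)\}$, so Lemma~\ref{lem:berk} in the Appendix gives $\mu^i\in\Delta\Theta^{m,i}(\rho)$. Forecasts converge to $\sigma^i(\rho)^{-i}$, and continuity of the payoff loss gives $a\in\Gamma_h(L)$.

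(ii) Enumerate $\mathcal F_0=\{f_1,f_2,\dots\}$. Call $t$ exceptional if $\int(f_l-\Lambda_{f_l})\,d\mathcal D_t>\sqrt{\log t}$ for some $l\le\log t$. By \eqref{eq:tail},
\[
\sum_t\frac{\Pp(t\text{ is exceptional})}{t}\le\sum_t\frac{\log t}{t}\,e^{-\sqrt{\log t}}<\infty .
\]
By Kronecker's lemma, the exceptional dates almost surely have density zero. Along the other dates, $\mathcal D_t/\sqrt{\log t}$ satisfies the hypotheses of Lemma~\ref{lem:compact} with budget $0$, and the argument for (i) applies.
\end{proof}

\subsection{Sustaining Self-Justified Sets}

A set $S$ is \emph{$h$-sustainable} if, for every $\alpha>0$, some $h$-admissible process has $\Pp(L=S)>1-\alpha$.

Player $i$ is \emph{identified at level $h$} if $\Theta^{m,i}(\rho)$ is a singleton for all evidence $\rho$ of cost at most $h$. She is \emph{analytic at level $h$} if $\Theta^i$ is convex and, for all such $\rho$, the function $K^i(\cdot,\rho)$ is nonconstant on $\Theta^i$ and real-analytic on every closed segment in $\Theta^i$. For example, consider a Gaussian regression with known variance whose mean is polynomial in $\theta$ and includes an unknown additive intercept. If $\Theta^i$ is convex with nonempty interior, this model is analytic at every level. The monopolist of the Introduction is a special case.

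A profile $x\in S$ is an \emph{anchor} of $S$ if typical data and point beliefs justify it. That is, for every $i$ there are $\sigma^i\in\Delta S$ and $\theta^i\in\Theta^{m,i}(\sigma^i)$ with $x^i\in F^i(\delta_{\theta^i},(\sigma^i)^{-i})$.

\begin{theorem}[Identified or analytic models]\label{thm:analytic}
Suppose that each player is identified or analytic at level $h$. Then every $h$-self-justified set that has an anchor is $h$-sustainable. The full-support priors of the identified players may be prescribed arbitrarily.
\end{theorem}
\begin{proof}
See the Appendix.
\end{proof}

If $h=0$ and all players are identified, every point of a self-justified set is an anchor, and the theorem reduces to EP's Theorem 4. In general, the anchor requirement costs at most one profile.

\begin{corollary}\label{cor}
Suppose that each player is identified or analytic at level $h$.
\begin{enumerate}
\item[(i)] For every $h$-self-justified $S$, there is a profile $x$ such that $S\cup\{x\}$ is $h$-sustainable.
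\item[(ii)] The set $\B_h$ is $h$-sustainable. Thus a profile belongs to $L$ with positive probability under some $h$-admissible process if and only if it belongs to $\B_h$.
\item[(iii)] If, in addition, every player is identified at level $0$, then a nonempty compact $S$ is $h$-sustainable if and only if $S\subseteq\Gamma_h(S)$ and $S\cap\Gamma_0(S)\ne\varnothing$.
\end{enumerate}
\end{corollary}
\begin{proof}
Choose $\sigma\in\Delta S$, $\theta^i\in\Theta^{m,i}(\sigma)$, and $x^i\in F^i(\delta_{\theta^i},\sigma^{-i})$. Then $S\cup\{x\}$ is $h$-self-justified and has anchor $x$, which gives (i). If $S=\B_h$, then $x\in\Gamma_h(\B_h)=\B_h$. Together with Theorem~\ref{thm:limit}, this gives (ii). In (iii), the anchors of $S$ are exactly the points of $S\cap\Gamma_0(S)$, so Theorems~\ref{thm:limit} and~\ref{thm:analytic} apply.
\end{proof}

In finite games, the anchor and the freedom to choose priors are generically unnecessary.

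\begin{theorem}[Generic finite games]\label{thm:finite}
Let $\A^i$, $\Theta^i$, and $\Y^i$ be finite, with $|\Y^i|\ge2$, and let every $Q^i(\cdot\mid a)$ have full support. For Lebesgue-almost every choice of the subjective kernels $(Q^i_\theta)$, the following holds for all $h$, all payoffs, and all full-support priors. A nonempty set $S$ is $h$-sustainable with these priors if and only if
\[
S\subseteq\Gamma_h(S)\quad\text{and}\quad S\cap\Gamma_0(S)\ne\varnothing.
\]
In particular, the $0$-sustainable sets are exactly the self-justified sets of EP.
\end{theorem}
\begin{proof}
See the Appendix.
\end{proof}

The anchor plays the following role in the proofs. Most attempts to produce a rare belief fail, and the players must still choose a profile in $S$ at those dates. A point belief can be restored by adding a large typical sample. In a generic finite game, mixed beliefs can be restored as well, because observations of different profiles push the posterior odds in enough different directions.

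\section{Examples}

\subsection{Strategic feedback and the logarithmic threshold}

Consider EP's feedback game. There are two players, with $\A^i=\Theta^i=[-1,1]$ and payoffs $-(a^i-y^i)^2$. The true consequences are
\[
y^1=\gamma a^1-\omega a^2+\epsilon^1,\qquad y^2=\omega a^1+\gamma a^2+\epsilon^2,
\]
with independent standard normal shocks. Player $i$ believes that $y^i\sim N(\theta^i,1)$. Assume $\gamma,\omega\ge0$ and $\gamma+\omega<1$. Let $U_h$ be the disc of radius $\sqrt{2h}$ centered at the origin, and suppose that $M_h+\sqrt{2h}\le1$, where
\[
M_h=\frac{\sqrt{2h(\gamma^2+\omega^2)}}{1-\gamma-\omega}.
\]
We claim that $\B_h=[-M_h,M_h]^2+U_h$.

Player $i$'s best-fitting model, and her optimal action, is the projection onto $[-1,1]$ of the mean of $y^i$ under $\rho^i$. She is therefore identified at every level. Let $u^i$ be the mean of $\epsilon^i$ under $\rho^i$. Taking $f=\sum_{i\in J}u^i\epsilon^i$ in \eqref{eq:gibbs} gives $\C(\rho)\ge|u|^2/2$. Equality is attained by singleton labels and shifted normal shocks.

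Let $S$ be $h$-self-justified, and let $M$ be the largest absolute value on $S$ of the two linear forms above. Then $S\subseteq[-M,M]^2+U_h$, so $M\le(\gamma+\omega)M+\sqrt{2h(\gamma^2+\omega^2)}$ and hence $M\le M_h$. Conversely, each form ranges over exactly $[-M_h,M_h]$ on the claimed set, so that set is $h$-self-justified.

Thus $\B_0=\{(0,0)\}$, while Corollary~\ref{cor} shows that for every small $h>0$ the limit set can contain a disc. EP's conclusion therefore fails under the condition $\liminf|H^i_t|/\log t\ge c$, however large the constant $c$. Moreover, unlike EP's rationalizable set, $\B_h$ is not a product. Its corners are rounded because the players share one budget.

\subsection{A strict equilibrium that cannot be sustained}\label{sec:polya}

A single agent has actions $\{0,1,2,3,4\}$ and observes $y\sim N(0,I_5)$ whatever she does. Her payoffs are $\pi(0,y)=-1/5$ and $\pi(j,y)=-y_j$ for $j\ge1$. The set $\Theta$ is the probability simplex in $\R^4$, and model $\theta$ says that $y$ is normal with mean $(\theta,2-|\theta|^2)$ and identity covariance.

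With $u=1-|\theta|^2$, the divergence is $(2+u+u^2)/2$. The agent is analytic at level $0$, and the best-fitting models are the four vertices. Action $0$ is strictly optimal under the uniform belief on them, so $\{0\}$ is self-justified. We claim that $\Pp(L=\{0\})=0$ for every prior and every $0$-admissible process.

Let $V_j=\{\theta:\theta_j\ge9/10\}$. Call a belief \emph{balanced} if it gives each $V_j$ probability at least $1/20$. On the event $L=\{0\}$, we eventually have $\int\theta_j\,d\mu_t\ge1/5-\varepsilon_t$ for all $j$. Also $\mu_t(\bigcup_jV_j)\to1$, by the proof of Theorem~\ref{thm:limit}. Since $\theta_j\le1/10$ on $V_l$ for $l\neq j$, the belief $\mu_t$ is eventually balanced.

Consider $n$ independent observations with sum $(x,x_5)\in\R^4\times\R$. The posterior is proportional to $e^{\langle\theta,x\rangle}w(d\theta)$, where $w$ depends only on the prior, $n$, and $x_5$. Suppose that $x$ and $x'$ both give balanced posteriors, and let $v=x-x'$ have largest coordinate $v_j$ and smallest coordinate $v_l$. Moving from $x'$ to $x$ multiplies the odds of $V_j$ against $V_l$ by at least $e^{0.8(v_j-v_l)}$, so this factor is at most $400$. Given $x_5$, balance therefore confines the Gaussian vector $(x_j-x_4)_{j\le3}$ to a set whose diameter is bounded by an absolute constant. Its probability is at most $Cn^{-3/2}$.

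Fix $t$. The consequences in $H_t$, followed by those from date $t$ on, form an i.i.d.\ sequence, because each is selected before it is drawn \citep{Doob}. Hence, for every $m$,
\[
\Pp\bigl(|H_t|\ge m,\ \mu_t\text{ is balanced}\bigr)\le C\sum_{n\ge m}n^{-3/2}.
\]
By Fatou's lemma, the same bound holds for $\Pp(L=\{0\})$. Letting $m\to\infty$ proves the claim.

The obstruction is the transience of three-dimensional random walk \citep{Polya}. It shows that the anchor in Theorem~\ref{thm:analytic}, and the added profile in Corollary~\ref{cor}(i), cannot be omitted.

\subsection{A rationalizable action that never recurs}

Player 1 observes a fair coin $y^1\in\{0,1\}$ and believes that its mean is $1/10$ or $9/10$. She chooses $a^1\in\{0.3,0.4,0.5,0.6,0.7\}$ and receives $-(a^1-y^1)^2$. Player 2 observes $y^2=a^1$, and his only model is the true one. His three actions pay $-\one\{y^2=0.4\}$, $-\one\{y^2=0.6\}$, and $-1/3$. Call the last one $c$. It is optimal exactly when his forecast gives each of $0.4$ and $0.6$ probability at least $1/3$. Both of player 1's models fit equally well, so $\{0.4,0.6\}\times\{c\}$ is $0$-self-justified.

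Action $0.4$ is optimal when the odds of $9/10$ against $1/10$ lie in $[5/11,7/9]$, and action $0.6$ is optimal when they lie in $[9/7,11/5]$. The ratio of a point of the second interval to a point of the first is strictly between $1$ and $9$. This remains true for the intervals of $\varepsilon$-optimality when $\varepsilon$ is small. But all posterior odds equal the prior odds times an integer power of $9$. Hence at most one of the two actions is played infinitely often, and by forecast consistency $c$ is played only finitely often.

This holds for all priors, all sampling rules, and all $h$. Thus Corollary~\ref{cor}(ii) fails without a hypothesis on the models, and ``almost every'' cannot be replaced by ``every'' in Theorem~\ref{thm:finite}.

\section{Related Concepts and Open Cases}\label{sec:related}

The priors that we construct for analytic players are purely atomic and depend on the target set, and we make no claim for smooth priors. For smooth priors and full-history learning, \citet{Jin} shows that the posterior selects among the best-fitting parameters of an analytic model, which refines Berk--Nash equilibrium. Corollary~\ref{cor}(ii) says that, for the models it covers, no profile of $\B_h$ can be excluded uniformly over priors and sampling rules.

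Distorted data also appear in the selective-memory model of \citet{FLS24}, where recall depends on outcomes. Here recall never depends on the outcome being recalled. The distortion comes from the number of samples drawn over time, and it matters only on a set of dates of density zero. \citet{FLS26} study samples of bounded expected size, for which sampling noise persists at typical dates.

Three cases remain open. We do not treat diverging samples that are smaller than every multiple of $\log t$. We do not determine which analytic self-justified sets without an anchor are sustainable. Finally, outside the classes in Theorems~\ref{thm:analytic} and~\ref{thm:finite}, we have only the necessary conditions of Theorem~\ref{thm:limit}, which the examples show are not sufficient.

\appendix
\section{Appendix}

\subsection{Preliminary results}

The first lemma is the argument of \citet{Berk}.

\begin{lemma}\label{lem:berk}
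Let $K$ be continuous on a compact set $\Theta$, let $\mu_0$ have full support, and let $V$ be an open neighborhood of $\arg\min K$. There are $\zeta,C>0$ such that, whenever $\|K'-K\|_\infty\le\zeta$, the probability measure proportional to $e^{-nK'}\mu_0$ gives $\Theta\setminus V$ mass at most $Ce^{-n\zeta}$.
\end{lemma}
\begin{proof}
Choose $\zeta$ so that $K\ge\min K+4\zeta$ outside $V$, and compare with the set $\{K<\min K+\zeta\}$, which has positive prior mass.
\end{proof}

Let $\bar\Y^i$ be the closure of $\Y^i$ in the one-point compactification of its Euclidean space, and let $\bar\Y=\prod_i\bar\Y^i$.

\begin{lemma}\label{lem:approx}
Let $\lambda=1$, or let $\lambda\ge1$ under Assumption~\ref{as:2}. For every $\varepsilon>0$ there is a continuous function $g$ on $\Theta^i\times\A\times\bar\Y^i$ such that $D=\max_\theta|\ell^i-g|$ satisfies $\int e^{\lambda D}\,dQ^i(\cdot\mid a)\le e^\varepsilon$ for all $a$.
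\end{lemma}
\begin{proof}
Suppress $i$ and fix $a_0$. The map $y\mapsto\ell(\cdot,a_0,y)$ is measurable into the separable space $C(\Theta)$, and its norm is at most $G$. Truncate its values at a large level. The truncated map is the almost sure limit of uniformly bounded continuous maps $\bar\Y\to C(\Theta)$, by approximation with simple functions and Urysohn's lemma. Two applications of dominated convergence give a continuous map $g_0$ for which
\[
\int e^{\lambda\|\ell(\cdot,a,y)-g_0(y)\|_\infty}q(y\mid a)\,\nu(dy)<e^\varepsilon
\]
at $a=a_0$. The integrand is dominated by a multiple of $e^{\lambda G}\bar q$. For almost every $y$ it is continuous in $a$: this is clear where $q(y\mid a)>0$, and it tends to zero where $q(y\mid a)=0$. The inequality therefore holds near $a_0$. Combine finitely many such maps by a partition of unity on $\A$, and use convexity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
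Let $\mathcal F_h$ consist of the following functions.
\begin{enumerate}
\item[(a)] $\lambda D\one\{i\in J\}$, with $D$ from Lemma~\ref{lem:approx}, for every $i$ and $n\ge1$. Here $(\lambda,\varepsilon)=(1,1/n)$ if $h=0$, and $(\lambda,\varepsilon)=(n,1)$ if $h>0$.
\item[(b)] $\varphi(a,y^i)\one\{i\in J\}$, for every $i$ and every $\varphi$ in a countable dense subset of $C(\A\times\bar\Y^i)$.
\item[(c)] If $h>0$, $\varphi(J\cap I_0,a,y)\one\{J\cap I_0\ne\varnothing\}$, for every $I_0\subseteq I$ and every $\varphi$ in a countable dense subset of $C(\mathcal J\times\A\times\bar\Y)$.
\end{enumerate}
Pass to a subsequence along which each $m^i(X_k)$ converges in $[1/h,\infty]$ and $X^i_k\Rightarrow\bar X^i$ on $\A\times\bar\Y^i$. Let $I_0$ be the set of players whose limiting mass is finite. It is empty if $h=0$.

Let $i\notin I_0$. By Scheff\'e's lemma, $Q^i$ is continuous in total variation. Dividing the inequalities for (b) by $m^i(X_k)$ and taking limits gives $\int(\varphi-\log\int e^\varphi dQ^i)\,d\bar X^i\le0$ for all continuous $\varphi$. Replacing $\varphi$ by $s\varphi$ and letting $s\to0$ from both sides shows that $\bar X^i=\sigma^i\otimes Q^i$ for some $\sigma^i\in\Delta\A$.

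If $I_0\neq\varnothing$, replace each label $J$ in $X_k$ by $J\cap I_0$ and discard empty labels. The resulting measures have bounded mass, so along a further subsequence they converge weakly to some $X$ on $\mathcal J\times\A\times\bar\Y$. By (c), weak continuity of $Q$, and $\log x\le x-1$, every continuous $\varphi$ satisfies
\[
\int\varphi\,dX-\int(e^\varphi-1)\,dX^\circ\le\int(\varphi-\Lambda_\varphi)\,dX\le1.
\]
The supremum of the left side over continuous $\varphi$ is $\C(X)$. This is the Donsker--Varadhan formula \citep[Lemma 6.2.13]{DZ} for measures of equal mass. Thus $\C(X)\le1$, and in particular $X$ is carried by $\mathbb D$. If $I_0=\varnothing$, let $X=0$. Now
\[
\rho=hX+\sum_{i\notin I_0}\delta_{\{i\}}\otimes\sigma^i\otimes Q
\]
is evidence with $\C(\rho)\le h$ and $\rho^i=\bar X^i$ for all $i$.

Finally, the inequalities for (a) give $\limsup_k\int D\,dX^i_k\le(\varepsilon+h)/\lambda$, and \eqref{eq:gibbs} gives the same bound for $\int D\,d\rho^i$. This bound tends to zero as $n\to\infty$. For the corresponding continuous function $g$, we have $\int g\,dX^i_k\to\int g\,d\rho^i$ uniformly in $\theta$. Uniform convergence of $K^i$ follows.
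\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

Let $S_k$ be a weakly decreasing sequence of compact sets with intersection $S$. Suppose that $a_k\in\Gamma_h(S_k)$, with evidence $\rho_k$ and beliefs $\mu^i_k$, and that $a_k\to a$. By \eqref{eq:gibbs}, Lemma~\ref{lem:compact} applies to $X_k=\rho_k/h$ if $h>0$, and to $X_k=k\rho_k$ if $h=0$. The limiting evidence $\rho$ comes from $S$. By uniform convergence of $K^i$, limit points of $\mu^i_k$ lie in $\Delta\Theta^{m,i}(\rho)$. Hence $a\in\Gamma_h(S)$.

Taking $S_k$ constant shows that $\Gamma_h$ preserves compactness. It is also monotone and preserves nonemptiness. Thus the sets $\Gamma^k_h(\A)$ decrease to a nonempty compact set $B$, and the first paragraph gives $B\subseteq\Gamma_h(B)$. Monotonicity gives the reverse inclusion, and it shows that every $h$-self-justified set lies in every $\Gamma^k_h(\A)$. Hence $B=\B_h$. \qed

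\subsection{Proof of Theorem~\ref{thm:analytic}}

We proceed in five steps. Players forecast by the empirical marginal of their samples, so forecasts are consistent.

\step{Step 1: Choose justifications and scales.}
Let $x_1,x_2,\dots$ be dense in $S$. Let $x_j$ be justified by evidence $\rho_j$ from $S$, of cost at most $h$, and by beliefs $\mu^i_j$. Let $x_0$ be an anchor, justified by point beliefs $\mu^i_0$ and by $\rho_0=\sum_i\delta_{\{i\}}\otimes\sigma^i\otimes Q$.

For each precision $r\ge1$ and each $j\le r$, choose a finitely supported belief $\mu^i_{j,r}$ on $\Theta^{m,i}(\rho_j)$ under which $x^i_j$ is $1/(2r)$-optimal against $\sigma^i(\rho_j)^{-i}$. Take $\mu^i_{0,r}=\mu^i_0$. Let $Z^i_r$ be the finite union of the supports of these beliefs over all precisions up to $r$.

Fix an analytic player and suppress her index. Put $K^*_j=\min K(\cdot,\rho_j)$ and $\Delta_j=K(\cdot,\rho_j)-K^*_j$. The zero set of $\Delta_j$ is nowhere dense in $\Theta$, since otherwise analyticity along segments would make $\Delta_j$ vanish identically. By Baire's theorem, there is a dense sequence $\xi_1,\xi_2,\dots$ in $\Theta$ on which every $\Delta_j$ is positive.

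Write $z[s]=(1-s)z+s\xi_1$. Each function $s\mapsto\Delta_j(z[s])$ is analytic on $[0,1]$ and positive at $1$. It therefore has finitely many zeros and vanishes to finite order at $0$. Choose $s_k\in[2^{-k!-1},2^{-k!}]$ outside the countably many zeros that arise from all analytic players, all $j$, and all $z\in\bigcup_rZ_r$. Define
\[
\eta_k=\sqrt{s_k},\qquad n_k=\lceil\exp(e^{k^2})\rceil,\qquad b_k=\exp(s_k^{-2}),\qquad P_k=\lceil b_kn_k^{3k}\rceil .
\]
We call the index $k$ a \emph{scale}. For large $k$,
\begin{equation}\label{eq:scales}
\eta_k^2n_k\ge\sqrt{n_k},\qquad \eta_{k+1}n_{k+1}\ge n_k^5,\qquad\sum_{l\le2k}n_l^3P_l\le e^{\sqrt{n_k}}.
\end{equation}
Below, constants and the meaning of ``large $k$'' may depend on $r$.

Let $O_{k,r}=\{\xi_1,\dots,\xi_r\}\cup\{z[s_l]:z\in Z_r,\ l<k\}$. This set will carry the old atoms of the prior. For some constants $c,d>0$, every $\Delta_j$ with $j\le r$ is at least $cs_{k-1}^d$ on $O_{k,r}$. On the other hand, $\Delta_j(z[s_k])=O(s_k)$ if $\Delta_j(z)=0$. Since $\eta_k/s_{k-1}^d\to0$, for large $k$ we have
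\begin{equation}\label{eq:gap}
\Delta_j\ge7\eta_k\ \text{ on }O_{k,r},\qquad\Delta_j(z[s_k])\le\eta_k\ \text{ for }z\in\supp\mu_{j,r}.
\end{equation}

\step{Step 2: Choose the prior weights for one scale.}
Fix $j\le r$ and a large $k$. Say that a finite list of items \emph{supports} $x_j$ if each player has at least $(1-1/r)n_k$ items in it, and $x^i_j$ is $1/r$-optimal under the resulting posterior and forecast. A prior of an analytic player is \emph{compatible} with a measure $w$ if it is proportional to $w+w'+w''$, where $w'$ is carried by $O_{k,r}$ and has mass at most $1$, and $w''$ has mass at most $e^{-n_k^4}$.

For $j\ge1$, let $|\rho_j|$ be the total mass of $\rho_j$, and put $N=\lceil n_k|\rho_j|\rceil$, $p=\rho_j^\circ/|\rho_j|$, and $\psi=d\rho_j/d\rho_j^\circ$. Let $p_k$ be $\rho_j/|\rho_j|$ conditioned on $\{\psi\le b_k\}$, and let $\psi_k=dp_k/dp$. Finite cost implies $\rho_j\{\psi>b_k\}=O(1/\log b_k)=O(s_k^2)$, so $\psi_k\le2b_k$. For $j=0$, an \emph{anchor sample} consists, for each $i$, of $n_k$ independent draws from $\sigma^i\otimes Q$ with label $\{i\}$.

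\medskip\noindent\textbf{Claim.} \emph{For each analytic player there is a measure $w$ on $\{z[s_k]:z\in Z_r\}$, of mass at most $e^{-\eta_kn_k}$, such that the following hold for all compatible priors.
\begin{enumerate}
\item[(a)] If $j\ge1$, there is a measurable set $A\subseteq\mathbb D^N$ of lists that support $x_j$, with $p_k^{\otimes N}(A)\ge n_k^{-k}$. On $A$, the product of $\psi_k$ over the list is at most $e^{(h+1/r)n_k}$. The set $A$ does not depend on $w'$ or $w''$.
\item[(b)] If $j=0$, then with probability at least $1-2^{-k}$ the anchor sample supports $x_0$, and continues to do so after any addition of at most $n_{k-1}^2$ items on which each $G^i$ sums to at most $n_{k-1}^3$.
\end{enumerate}}

To prove the claim, draw the list from $p_k^{\otimes N}$ in case (a), and let it be the anchor sample in case (b). Consider a function $\varphi$ with $|\varphi|\le(1+G^i)\one\{i\in J\}$. By Cauchy--Schwarz and $G^i\in L^2(\rho^i_j)$, its sum over the list has mean $n_k(\int\varphi\,d\rho_j+O(s_k))$ and variance $O(n_k)$, uniformly in $\varphi$. By Chebyshev's inequality and \eqref{eq:scales}, for any $O(k)$ such functions, all the sums are within $\eta_kn_k/2$ of $n_k\int\varphi\,d\rho_j$ with probability at least $1-2^{-k}$. The additions in (b) change each sum by less than $\eta_kn_k/2$. We apply this to $\one\{i\in J\}$ times each of the following:
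\begin{itemize}
\item the functions $1$ and $G^i$, and finitely many continuous functions of $a$, chosen to make the forecast as close to $\sigma^i(\rho_j)^{-i}$ as needed;
\item for an identified player, the supremum and infimum of $\ell^i$ over each set in a finite cover of $\Theta^i$, chosen by dominated convergence so that their integrals are as close as needed;
\item for an analytic player, $\ell^i(\theta,\cdot)$ for $\theta\in O_{k,r}\cup\{z[s_k]:z\in Z_r\}$.
\end{itemize}
Call the resulting event $A_0$. On $A_0$, the sample sizes and forecasts are as required. By Lemma~\ref{lem:berk}, the posteriors of identified players are as close as needed to their unique best-fitting models.

For an analytic player, let $R(\theta)$ be the sum of $\ell^i(\theta,\cdot)$ over her items, and let $\bar n=n_km^i(\rho_j)\ge n_k$. On $A_0$ we have $|R|\le n_k^2$ everywhere. By \eqref{eq:gap}, we also have
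\begin{equation}\label{eq:R}
R\ge\bar n(K^*_j+6\eta_k)\ \text{ on }O_{k,r},\qquad|R(z[s_k])-\bar nK^*_j|\le2\bar n\eta_k\ \text{ for }z\in\supp\mu_{j,r}.
\end{equation}
The posterior is proportional to $e^{-R}(w+w'+w'')$. The total weight of $e^{-R}(w'+w'')$ is at most
\begin{equation}\label{eq:rest}
e^{-\bar n(K^*_j+6\eta_k)}+e^{n_k^2-n_k^4}=o\bigl(e^{-\bar n(K^*_j+4\eta_k)}\bigr).
\end{equation}

In case (b), let $w=e^{-\eta_kn_k}\delta_{z[s_k]}$, where $\mu_0^i=\delta_z$. By \eqref{eq:R}, $e^{-R}w$ has mass at least $e^{-\bar n(K^*_0+3\eta_k)}$. The posterior thus concentrates at $z[s_k]$, which tends to $z$. This proves (b).

In case (a), $\log\psi$ is $\rho_j$-integrable, and $p_k$ converges in total variation to $\rho_j/|\rho_j|$ with density at most $2$. The weak law of large numbers, proved by truncation, shows that $n_k^{-1}\sum\log\psi_k\to\C(\rho_j)$ in probability. We may therefore add the bound on $\prod\psi_k$ to the definition of $A_0$ and still have $p_k^{\otimes N}(A_0)\ge1/2$.

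Partition $A_0$ by recording each value $R(z[s_k])$ in \eqref{eq:R}, for every analytic player, to within $1/k$. There are at most $(kn_k)^{O(1)}$ cells, so some cell $A$ has probability at least $n_k^{-k}$. Let $R_z$ be the value of $R(z[s_k])$ at a fixed list in $A$, and set
\[
w=\sum_z\mu_{j,r}(z)\exp\{R_z-\bar n(K^*_j+4\eta_k)\}\,\delta_{z[s_k]}.
\]
By \eqref{eq:R}, $w$ has mass at most $e^{-2\bar n\eta_k}$. On $A$, the weight of $z[s_k]$ under $e^{-R}w$ is within a factor $e^{1/k}$ of $\mu_{j,r}(z)e^{-\bar n(K^*_j+4\eta_k)}$. By \eqref{eq:rest}, the posterior converges weakly to $\mu_{j,r}$ as $k\to\infty$, uniformly on $A$ and over compatible priors. This proves (a).

\step{Step 3: Obtain many successes from a small pool.}
Fix $1\le j\le r$. A \emph{pool} at scale $k$ is an $N\times P_k$ array of independent items with law $p$. A \emph{transversal} picks one item from each row, and it \emph{succeeds} if the resulting list lies in $A$. Let $U$ be the average of $\one_A\prod\psi_k$ over all transversals. Then $\E U=p_k^{\otimes N}(A)\ge n_k^{-k}$.

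We bound the variance as in \citet{Hoeffding}. Two independent uniform transversals agree in each row with probability $1/P_k$. If they agree in no row, their terms in $U$ are independent. If they agree in $l$ rows, the expected product of their terms is at most $(2b_k)^l$, because $\int\psi_k\,dp=1$ and $\int\psi_k^2\,dp\le2b_k$. Hence
\[
\operatorname{Var}U\le\Bigl(1-\frac1{P_k}+\frac{2b_k}{P_k}\Bigr)^N-\Bigl(1-\frac1{P_k}\Bigr)^N\le\frac{4Nb_k}{P_k}\le4n_k^{2-3k}.
\]
Thus $U\ge n_k^{-k}/2$ with probability at least $1-2^{-k}$. On this event, the fraction of successful transversals is at least $\frac12n_k^{-k}e^{-(h+1/r)n_k}$.

Let $T_k=\lceil e^{(h+3/r)n_k}\rceil$, and draw at least $T_k/2$ independent uniform transversals. Given such a pool, the number of successes is binomial with mean at least $2e^{n_k/r}$. By Chebyshev's inequality, it is at least $e^{n_k/r}$ with probability at least $1-2^{-k}$.

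Finally, the pool has at most $e^{\sqrt{n_k}}$ items, and $p\{G^i>n_k\}=O(e^{-n_k})$. With probability at least $1-2^{-k}$, every $G^i$ is therefore at most $n_k$ throughout the pool. In that case, every transversal is an allowed addition in Claim (b) at scale $k+1$.

\step{Step 4: Fix the schedule and the priors.}
Group the scales $k_0,k_0+1,\dots$ into consecutive \emph{epochs}. An epoch of precision $r$ has $2r$ scales, which form $r$ \emph{rounds}. Its $j$th round uses a scale $k$ for $x_j$ and the scale $k+1$ for $x_0$. Start at $r=1$, and raise $r$ by one between epochs infinitely often. Take $k_0$ so large, and raise $r$ so slowly, that every scale $k$ of precision $r$ satisfies $k\ge6r+6$ and is large enough for Steps 1--3. The two epochs that follow the one containing $k$ then use only scales up to $2k$.

Let $r(k)$ be the precision of scale $k$, and let $w_k$ be the measure that the Claim assigns to that scale. Give each analytic player the prior proportional to
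\[
\sum_{k\ge k_0}\bigl(w_k+e^{-\eta_kn_k}\delta_{\xi_{r(k)}}\bigr).
\]
It has full support. By \eqref{eq:scales}, the sum has mass at most $1$, and the terms after $k$ have mass at most $e^{-n_k^4}$. The prior is thus compatible with every $w_k$.

The round with first scale $k$ occupies the dates after the previous round, up to $T_k$. There are at least $T_k/2$ of them. Independently and in advance, draw the labels and profiles in each round's pool and anchor sample, and draw a transversal for each date. The consequence of an item is realized when its profile is played on its behalf. Each item is played once.

The \emph{list} of an epoch consists of the anchor samples of the next epoch and the pools of the epoch after that. By \eqref{eq:scales}, its length is at most $e^{\sqrt{n_k}}<e^{n_k/r}$ for every scale $k$ in the epoch. Assign each item on the list to a round $j\le r$ for which $x_j$ is nearest to the item's profile.

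An initial block of dates is used to play the pools of the first two epochs, and then the anchor samples of the first. It has length less than $T_{k_0}/2$. During this block, samples are empty and $\varepsilon_t$ is so large that every action is $\varepsilon_t$-optimal. In an epoch of precision $r$, let $\varepsilon_t=1/r+\omega_r$. Here $\omega_r\downarrow0$ bounds the change in any player's loss when a profile of $S$ is replaced by a nearest point among $x_1,\dots,x_r$.

\step{Step 5: Define the process.}
When a pool item with label $J$ is played, the players in $J$ commit to use it at the dates whose transversals contain it. When an anchor item is played, its player commits to use it at the \emph{unsuccessful} dates of its round. The pool of that round was completed earlier, so these dates are already known. No other observations are used. In particular, every commitment precedes the consequence to which it refers.

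At a successful date of round $j$, the prescribed profile is that of the next unplayed item assigned to the round, or $x_j$ if none remains. At an unsuccessful date, it is $x_0$. Declare a \emph{breakdown} if a prescribed profile is not $\varepsilon_t$-optimal for some player, or if an epoch ends without its list being completed and each of $x_1,\dots,x_r$ being played. From a breakdown on, players choose measurable exact best replies and retain all new observations forever.

Play is asymptotically myopic by construction. After a breakdown, $|H^i_t|/t\to1$. Without a breakdown, the dates of a round satisfy $|H^i_t|\ge(1-1/r)n_k$ and $\log t\le(h+3/r)n_k+1$. The process is therefore $h$-admissible for every realization of the advance draws.

To bound the probability of a breakdown, attach to each item in advance an independent consequence drawn from $Q$, and reveal it when the item is played. This does not change the law of the process, because no decision depends on an unrevealed consequence. Suppose that, in every round, the three events of Step 3 and the event of Claim (b) hold. By induction over epochs, every successful date supports its $x_j$, every unsuccessful date supports $x_0$, and there are enough successes to complete each list and to play each $x_j$. Hence there is no breakdown. These events all hold with probability at least $1-\sum_{k\ge k_0}4\cdot2^{-k}$, which exceeds $1-\alpha$ for large $k_0$.

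By Fubini's theorem, we can fix the advance draws of labels, profiles, and transversals, with all profiles in $S$, so that this bound is retained. Without a breakdown, all play is in $S$ and each $x_j$ is played infinitely often. Thus $L=S$. \qed

\subsection{Proof of Theorem~\ref{thm:finite}}

Necessity is Theorem~\ref{thm:limit}. We prove sufficiency in four steps, keeping the scales $n_k$ and the dates $T_k$ of the preceding proof.

\step{Step 1: Generic properties.}
Fix a player and a set $\Theta_0=\{\theta_0,\dots,\theta_d\}$ of $d+1\ge2$ models. For $e=(a,y)\in\A\times\Y^i$, let
\[
v(e)=\Bigl(\log\frac{q_{\theta_l}(y\mid a)}{q_{\theta_0}(y\mid a)}\Bigr)_{l=1}^d,\qquad\bar v(a)=\sum_yq(y\mid a)\,v(a,y).
\]
The vector $v(e)$ is the effect of observation $e$ on the posterior log-odds within $\Theta_0$. We show that, for almost every choice of models and every $\Theta_0$:
\begin{enumerate}
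\item[(G1)] If $\sigma\in\Delta\A$ and $\sum_a\sigma(a)\bar v(a)=0$, then $0$ is an interior point of the convex hull of $\{\bar v(a):a\in\supp\sigma\}$.
\item[(G2)] If $p\in\Delta(\A\times\Y^i)$ and $\sum_ep(e)v(e)=0$, then finite sums of the vectors $v(e)$, $e\in\supp p$, are dense in $\R^d$.
\end{enumerate}

Draw the kernels $q_\theta$ independently and uniformly. As functions of $q_\theta$, the constant $1$ and the functions $\log q_\theta(y\mid a)$ are analytic and linearly independent. For any set $E$ of pairs, the vector $(\log q_\theta(y\mid a))_{(a,y)\in E}$ therefore lies in a given proper affine subspace with probability zero. Let $V$ be the matrix with columns $v(e)$, $e\in E$. Revealing its rows one at a time shows that, almost surely, $V$ has full rank and, if $|E|>d$, its row space contains no nonzero integer vector. The same argument gives full rank for every matrix with columns $\bar v(a)$.

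In (G1), the columns indexed by $\supp\sigma$ are linearly dependent, so by full rank they span $\R^d$. Since $0$ is a strictly positive combination of them, it is an interior point of their convex hull.

In (G2), take $E=\supp p$. For the same reason, $|E|>d$ and $V$ has rank $d$. Hence no nonzero $\phi\in\R^d$ has $\langle\phi,v(e)\rangle\in\mathbb Z$ for all $e\in E$. By Kronecker's approximation theorem, the group generated by the $v(e)$ is then dense. By Dirichlet's theorem, there are arbitrarily large multiples of $p$ that are arbitrarily close to integer vectors. Thus there are sums arbitrarily close to $0$ that contain every $v(e)$, and each $-v(e)$ is a limit of sums. This proves (G2).

\step{Step 2: Trials.}
Fix a precision $r$, let $k$ be large, and write $n=n_k$. Let $x\in S$ be justified by $\rho$ and $(\mu^i)$. Perturb each $\mu^i$ slightly so that it has full support on $\Theta^{m,i}(\rho)$. Form a list with $\lceil n\rho(J,a,y)\rceil$ copies of each item. Player $i$'s log-odds within $\Theta^{m,i}(\rho)$ are bounded in $n$, because the unrounded counts leave the prior odds unchanged. By (G2) and compactness, adding a bounded number of items with label $\{i\}$ brings the log-odds as close as needed to those of $\mu^i$. The posterior mass of the other models vanishes as $n\to\infty$. We obtain a list $\mathcal D$ of $O(n)$ items that supports $x$.

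Keep the labels and profiles of $\mathcal D$ and redraw its consequences from $Q$. By Stirling's formula, the result equals $\mathcal D$ up to order with probability $\exp\{-n\C(\rho)+O(\log n)\}$. Let the pool for $x$ have one row for each item of $\mathcal D$, containing $n^4$ plays of that item's profile $a$, with that item's label. By Chebyshev's inequality, with probability $1-O(1/n)$, every $y$ has frequency at least $(1-1/n)Q(y\mid a)$ in every row. A uniform transversal then equals $\mathcal D$ up to order with probability at least $e^{-(h+1/r)n}$. Call this a success.

\step{Step 3: Repair the unsuccessful trials.}
Let $x_0\in S\cap\Gamma_0(S)$ be justified by $(\sigma^i,\mu^i)$, where $\mu^i$ is again perturbed to have full support on $\Theta_0=\Theta^{m,i}(\sigma^i)$. Put $n'=n_{k+1}$. A \emph{stock} is a sequence of $2n'$ cycles through $S$, played after the pools.

For an unsuccessful date, player $i$ first adds $\lfloor n'\sigma^i(a)\rfloor$ observations of each profile $a$, taken from the first $n'$ cycles. If $\Theta_0$ is not a singleton, let $u\in\R^d$ be the difference between her log-odds within $\Theta_0$ and those of $\mu^i$. Given the transversal, $\E|u|=O(\sqrt{n'})$. She then adds one observation per cycle, choosing its profile in advance, until $|u|$ is below the required tolerance or she has taken $(n')^{3/4}$ steps.

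Her rule is based on the drift criterion of \citet{Foster}. By (G1), there is $c>0$ such that, for every $u$, some $a\in\supp\sigma^i$ has $\langle u,\bar v(a)\rangle\le-2c|u|$. Increments are bounded, so outside a large ball this choice lowers the expected value of $|u|$ by at least $c$. Inside the ball, apply (G2) with $p=\sigma^i\otimes Q^i$. By compactness, there is a sequence of profiles of bounded length that reaches the tolerance with probability bounded away from zero. After a failed attempt, $|u|$ is still bounded. The expected number of steps needed is therefore $O(1+|u|)$, and by Markov's inequality the rule fails with probability $O((n')^{-1/4})$.

With probability $1-O(1/n')$, the observations from the first $n'$ cycles put every model outside $\Theta_0$ behind in log-likelihood by a positive multiple of $n'$. The $O((n')^{3/4})$ other observations cannot reverse this, and they have a vanishing effect on the forecast. The rule depends on the transversal only through its counts, which take $n^{O(1)}$ values. By a union bound, with probability at least $1-2^{-k}$, every unsuccessful transversal is repaired to a sample that supports $x_0$.

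\step{Step 4: Define the process.}
Use rounds $k=k_0,k_0+2,\dots$, ending at the dates $T_k$, and let the precision $r$ tend to infinity slowly enough for the estimates above and below. Let $\varepsilon_t=1/r$. Assign the dates of each round cyclically to the profiles $x\in S$, and give each date an independent uniform transversal of the pool for its profile.

The list of round $k$ consists of the pools of round $k+4$ and the stock of round $k+2$. Its length is at most $e^{\sqrt{n_k}}$. Split the round into as many consecutive segments, of nearly equal length, as the list has entries. Each segment has at least $e^{(h+2/r)n_k}$ dates for each profile. By Step 2 and a union bound, with probability at least $1-2^{-k}$ every segment contains a success for every profile.

Play the profile on trial at each successful date and $x_0$ at each unsuccessful date. Use the first suitable success in the $l$th segment as the $l$th entry of the list, so that the list is played in order. Commitments to use observations follow Steps 2 and 3, and each precedes the corresponding consequence. The initial block, the breakdown rule, and the fixing of the advance draws are as in Steps 4 and 5 of the preceding proof.

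The process is $h$-admissible for the same reason as before, and a breakdown has probability $O(2^{-k_0})$. Without a breakdown, all play is in $S$, and every round contains a stock and hence all of $S$. Thus $L=S$. \qed

\end{document}
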